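\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ssp}{\mathcal S}
\newcommand{\W}{\mathcal W(\pi,\psi)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\As}{\mathrm{As}}

\begin{document}

\title[Exceptional poles without multiplicity one]
{Exceptional poles of archimedean Asai $L$-functions without multiplicity one}
\author{Claude}
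\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 22E45, 46F10}
\keywords{Asai $L$-functions, exceptional poles, equivariant generalized functions}

\begin{abstract}
Yadav has shown that, for an irreducible generic representation $\pi$ of
$\GL_n(\C)$, the exceptional poles of level $m$ of the Flicker integrals are
detected by $\GL_n(\R)$-equivariant functionals on $\pi\otimes\Sym^m(\C^n)$.
We give a short proof of this theorem. It uses no multiplicity one theorem, no
classification of generic representations, and no formula for the Asai
$L$-function. The main step is an elementary result on generalized functions
of a matrix and a vector.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Exceptional poles go back to the work of Cogdell and Piatetski-Shapiro on local
Rankin--Selberg integrals \cite{CPS2017}. They are the poles whose leading
coefficient sees the Schwartz function only at the origin. Such a coefficient
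is an equivariant functional on the representation, and one wants to know
whether, conversely, the existence of such a functional forces an exceptional
pole.

For Asai $L$-functions over $p$-adic fields, this was settled by Matringe
\cite{Mat2010}. At an archimedean place, derivatives at the origin also
appear, which leads to Chai's notion of level \cite{Chai2015}. Jo, Nadimpalli,
and Yadav treated all levels for Rankin--Selberg integrals over $\R$
\cite{JNY2026}. For the Flicker integrals \cite{Fli1993}, level $0$ is due to
Jo and Yadav \cite[Theorem~6.7]{JY2026}, and the general case to Yadav
\cite{Yad2026}. Here we give a simpler proof of the last result.

Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$, realized in
its Whittaker model $\W$, where $\psi$ is a nontrivial unitary character of
$\C/\R$. For $W\in\W$ and $\Phi$ in the Schwartz space $\Ssp=\Ssp(\R^n)$, put
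\[
I(s,W,\Phi)=\int_{N_n(\R)\backslash\GL_n(\R)}W(g)\,\Phi(e_ng)\,|\det g|^s\,dg .
\]
Here $N_n$ is the group of upper unitriangular matrices and
$e_n=(0,\dots,0,1)$. These integrals continue meromorphically in $s$
\cite{BP2021}, and we call the resulting family $\mathcal J(\pi)$. Given
$s_0\in\C$, let $d\geq0$ be the largest order of a pole at $s_0$ in this
family, and put
\begin{equation}\label{eq:B}
B_{s_0}(W,\Phi)=\lim_{s\to s_0}(s-s_0)^d\,I(s,W,\Phi).
\end{equation}
We allow $d=0$, which means that all the integrals are holomorphic at $s_0$.
Let $\Ssp^m\subseteq\Ssp$ consist of the functions vanishing to order at least
$m$ at $0$. The point $s_0$ is an \emph{exceptional pole of level $m$} if
$d\geq1$ and $B_{s_0}$ is zero on $\W\times\Ssp^{m+1}$ and nonzero on
$\W\times\Ssp^m$.

\begin{thm}[{\cite[Theorem~1.1]{Yad2026}}]\label{main}
For every irreducible generic representation $\pi$ of $\GL_n(\C)$, every
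integer $m\geq0$, and every $s_0\in\C$, these two conditions are equivalent:
\begin{enumerate}[label=$(\roman*)$]
\item $\mathcal J(\pi)$ has an exceptional pole of level $m$ at $s_0$.
\item $\Hom_{\GL_n(\R)}\bigl(\pi\widehat\otimes\Sym^m(\C^n),
|\det|^{-s_0}\bigr)\neq0$.
\end{enumerate}
\end{thm}

Only $(ii)\Rightarrow(i)$ requires work. The proof in \cite{Yad2026} has three
ingredients. First, $\pi$ is written as a principal series, and a filtration,
an orbit analysis, and an inspection of Gamma factors produce a pole of
$L(s,\pi,\As)$. Second, the nonvanishing of the normalized integrals
\cite{JY2026} transfers this pole to $\mathcal J(\pi)$. Third, the
multiplicity one theorem of Chen, Sun, and Weng \cite{CSW2026} identifies
$B_{s_0}$.

We use none of the three, and we reverse the order of the argument. Under
$(ii)$, we show directly that every form with the equivariance of $B_{s_0}$ is
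supported at the origin, without knowing yet that $d\geq1$. The existence of
the pole is then immediate, because the integrals with $\Phi$ supported away
from the origin have no common zero.

To control the support, we pair the form with the functional in $(ii)$ and take
a Fourier transform. This gives an equivariant generalized function $f(A,v)$
of a real matrix and a vector, and we must show that it is a polynomial in $v$.
Let $U$ be the span of $v,Av,A^2v,\dots$. If $U$ is the whole space,
equivariance suffices. If $A$ has a common eigenvalue on $U$ and on the
quotient by $U$, we use the Casimir operator. In the remaining case we use
homogeneity.

Several of these tools come from earlier work. For $m=0$, the support statement
is essentially Kemarsky's theorem on mirabolic-invariant functionals
\cite{Kem2015}, and Matringe's $p$-adic argument \cite{Mat2010} rests on the
analogous invariance. Like Kemarsky, we use matrix coefficients of distribution
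vectors and a Cayley chart. He then appeals to the theorem of Aizenbud and
Gourevitch \cite{AG2009}, whereas we prove Proposition~\ref{polynomial}.
Sorting pairs $(A,v)$ by $\dim U$ is familiar from work on Kirillov's
conjecture; see \cite{Ber1984,Bar2003,GL2009}. Lemma~\ref{transversal} is a
form of the transversality argument of Shalika \cite{Sha1974} and of Jiang,
Sun, and Zhu \cite{JSZ2011}. Lemma~\ref{nonvanishing} follows the usual descent
of Rankin--Selberg theory; compare \cite{Jac2009}. Both lemmas are proved below.

Section~\ref{s2} lists the results we quote and proves $(i)\Rightarrow(ii)$.
Section~\ref{s3} proves the support statement, and Section~\ref{s4} completes
the proof of Theorem~\ref{main}. We do not revisit the application to
derivatives given in \cite[Section~5]{Yad2026}.

\section{Notation and Preliminaries}\label{s2}

Put $G=\GL_n(\C)$ and $H=\GL_n(\R)$. Representations of $G$ are
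Casselman--Wallach representations, and $\Hom$ refers to continuous maps. The
Whittaker model is formed with the character
$u\mapsto\psi\bigl((-1)^n\sum_ju_{j,j+1}\bigr)$ of $N_n(\C)$; the sign plays no
role. The group $G$ acts on $\W$ by right translation.

Functions in $\Ssp$ have a row variable $x$, and $(h\Phi)(x)=\Phi(xh)$ for
$h\in H$. We write $V$ for the space of real column vectors of size $n$. Fix
$m\geq0$ and put $\rho=\Sym^m(V_\C)=\Sym^m(\C^n)$. Viewing $v\in V_\C$ as the
linear form $x\mapsto xv$ identifies $\rho$ with the homogeneous polynomials of
degree $m$ in $x$. Let
\[
J_m\colon\Ssp\longrightarrow\rho
\]
send a function to the term of degree $m$ in its Taylor series at $0$. This map
is $H$-equivariant and induces an isomorphism $\Ssp^m/\Ssp^{m+1}\cong\rho$.

A generalized function on a manifold is a continuous functional on the
compactly supported smooth densities. Generalized functions pull back along
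submersions, and we write them as if they were functions. We use basic
distribution theory as in \cite{Hor1990}.

For an irreducible representation $\pi$ of $G$, let $\omega_\pi$ be its central
character, $\pi^\vee$ its contragredient, and $\pi^{-\infty}\supseteq\pi$ the
continuous dual of $\pi^\vee$. Besides Schur's lemma, we quote three standard
facts, and the analytic continuation that is needed to state
Theorem~\ref{main}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The representation $\pi^\vee$ is isomorphic to
$g\mapsto\pi({}^tg^{-1})$ \cite[Theorem~2.4.2]{AGS2008}.
\item\label{F2} For $\xi\in\pi^{-\infty}$, the map
$\varphi\mapsto\int_G\varphi(g)\pi(g)\xi\,dg$ sends $C_c^\infty(G)$
continuously into $\pi$ \cite[Section~3]{SZ2011}.
\item\label{F3} In a smooth Fr\'echet representation of a Lie group $S$, every
vector is a finite sum of vectors $\int_S\varphi(h)\,hw\,dh$, with
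$\varphi\in C_c^\infty(S)$ and $w$ in the representation \cite{DM1978}.
\item\label{F4} If $\pi$ is generic, there is $c_\pi\in\R$ such that all the
integrals $I(s,W,\Phi)$ converge absolutely for $\re s>c_\pi$, and each
quotient $I(s,W,\Phi)/L(s,\pi,\As)$ extends to an entire function
\cite[Theorem~1 and Section~3.3]{BP2021}.
\end{enumerate}
About $L(s,\pi,\As)$ we need to know only that it is a nonzero meromorphic
function independent of $W$ and $\Phi$. In particular, the integer $d$ in
\eqref{eq:B} is finite.

\begin{lemma}\label{leading}
Let $\pi$ be irreducible and generic. For every $s_0\in\C$, the form $B_{s_0}$
is continuous, and
\[
B_{s_0}(hW,h\Phi)=|\det h|^{-s_0}B_{s_0}(W,\Phi),\qquad h\in H.
\]
\end{lemma}

\begin{proof}
The formula follows from $I(s,hW,h\Phi)=|\det h|^{-s}I(s,W,\Phi)$. By the
Banach--Steinhaus theorem, a pointwise limit of a sequence of continuous
bilinear forms on Fr\'echet spaces is continuous. Applied to integrals over
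compact sets, this shows that $I(s,\cdot,\cdot)$ is continuous for
$\re s>c_\pi$. Applied to difference quotients, it shows that the Taylor
coefficients of the entire function $I/L$ at a point of this half-plane are
continuous. Applied to the Taylor series, it shows the same for all derivatives
of $I/L$ at $s_0$. The form $B_{s_0}$ is a finite linear combination of these
derivatives.
\end{proof}

If $(i)$ of Theorem~\ref{main} holds, then $B_{s_0}$ induces a nonzero form on
$\W\times(\Ssp^m/\Ssp^{m+1})\cong\pi\times\rho$. By Lemma~\ref{leading}, this
form belongs to the space in $(ii)$. Thus $(i)$ implies $(ii)$.

\section{Equivariant Functionals and Their Support}\label{s3}

We begin with a local vanishing criterion. Let $D$ be a second-order
differential operator with smooth matrix coefficients and scalar principal
symbol $\sigma$. We regard $\sigma$ as a quadratic form on complex covectors,
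so that $[[D,\phi],\phi]=2\sigma(d\phi)$ for every smooth complex-valued
function $\phi$.

\begin{lemma}\label{transversal}
Let $\eta$ be a vector-valued generalized function with $D\eta=0$. Suppose that
a smooth complex-valued function $\phi$, defined near a point $z$, vanishes on
the support of $\eta$ and satisfies $\sigma(d\phi)\neq0$ at $z$. Then $\eta=0$
near $z$.
\end{lemma}

\begin{proof}
Work in a neighborhood of $z$ on which $\eta$ has finite order and
$\sigma(d\phi)$ has no zero. Then $\phi^r\eta=0$ for large $r$
\cite[Theorem~2.3.3]{Hor1990}. For $r\geq1$ we have the identity of operators
\[
\phi^{r+1}D=D\phi^{r+1}-(r+1)[D,\phi]\,\phi^r+r(r+1)\,\sigma(d\phi)\,\phi^{r-1}.
\]
Hence $\phi^r\eta=0$ implies $\phi^{r-1}\eta=0$, and by descent $\eta=0$.
\end{proof}

Put
\[
\Omega=\{A\in\End(V):\det(1+A^2)\neq0\}.
\]
We identify $Y\in\End(V_\C)$ with the complex covector $Z\mapsto\tr(YZ)$ on
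$\Omega$.

\begin{prop}\label{polynomial}
Let $D$ be a second-order differential operator on $\Omega$, with smooth
coefficients in $\End(\rho)$ and scalar principal symbol
\begin{equation}\label{eq:symbol}
\sigma_A(Y)=\tr\bigl(((1+A^2)Y)^2\bigr).
\end{equation}
Let $f$ be a $\rho$-valued generalized function on $\Omega\times V$ such that
$Df=0$ and
\begin{equation}\label{eq:equivariant}
f(hAh^{-1},hv)=\rho(h)f(A,v),\qquad h\in H.
\end{equation}
Then $\partial_v^\alpha f=0$ whenever $|\alpha|=m+1$.
\end{prop}

\begin{proof}
Put $\eta=(\partial_v^\alpha f)_{|\alpha|=m+1}$. Since $D$ does not involve $v$,
we have $D\eta=0$. Suppose that the support $\Sigma$ of $\eta$ is nonempty, and
let $k$ be the maximum of $\dim\R[A]v$ over $(A,v)\in\Sigma$. Among the points
of $\Sigma$ attaining this maximum, choose $(A_0,v_0)$ so that $A_0$ has as
many distinct complex eigenvalues as possible. Put $U=\R[A_0]v_0$. In each of
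three cases we show that $\eta=0$ near $(A_0,v_0)$, which is a contradiction.

\smallskip
\noindent\textit{Case 1: $U=V$.}
On the $H$-stable open set where $v,Av,\dots,A^{n-1}v$ is a basis of $V$, write
\[
f(A,v)=\sum_{J=(j_1\leq\dots\leq j_m)}c_J(A,v)\,(A^{j_1}v)\cdots(A^{j_m}v),
\qquad 0\leq j_l<n.
\]
The scalar generalized functions $c_J$ are $H$-invariant. They are therefore
killed by the vector field $([Z,A],Zv)$ for every $Z\in\End(V)$. Taking
combinations of these fields with smooth coefficients, we may let $Z$ depend on
$A$. The choices $Z=A^j$ give the fields $(0,A^jv)$, which span all the
$v$-directions. Hence $\partial_vc_J=0$, and $\eta=0$ on this open set.

\smallskip
\noindent\textit{Case 2: $A_0$ has a common eigenvalue $\lambda\in\C$ on $U$
and $V/U$.}
Let $p,q\geq1$ be its algebraic multiplicities on $U$ and $V/U$. Fix a closed
disc $\Delta$ centered at $\lambda$ and containing no other eigenvalue of
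$A_0$. For a square matrix $X$ with no eigenvalue on $\partial\Delta$, let
\[
\tau(X)=\frac1{2\pi i}\oint_{\partial\Delta}z\,\tr\bigl((z-X)^{-1}\bigr)\,dz
\]
be the sum of its eigenvalues in $\Delta$. Differentiating and integrating by
parts gives $d\tau_X(Z)=\tr(\Pi_XZ)$, where $\Pi_X$ is the spectral projector
of $X$ for $\Delta$.

For $(A,v)$ near $(A_0,v_0)$, the $n\times k$ matrix $K=(v,Av,\dots,A^{k-1}v)$
has rank $k$. Define smooth functions of $(A,v)$ by
\[
M=({}^tKK)^{-1}\,{}^tKAK,\qquad \phi=(p+q)\,\tau(M)-p\,\tau(A).
\]
Whenever the column space of $K$ is $A$-stable, $M$ is the matrix of $A$ on it.

Let $(A,v)\in\Sigma$ be close to $(A_0,v_0)$. By the maximality of $k$, the
column space of $K$ is $\R[A]v$, so every eigenvalue of $M$ is an eigenvalue of
$A$. By the second maximality, no eigenvalue of $A_0$ splits, so $A$ has only
one eigenvalue $\lambda'$ in $\Delta$. Counted with multiplicity, $M$ and $A$
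have $p$ and $p+q$ eigenvalues in $\Delta$. Thus $\tau(M)=p\lambda'$ and
$\tau(A)=(p+q)\lambda'$. So $\phi$ vanishes on $\Sigma$ near $(A_0,v_0)$.

Let $Y$ be the differential of $\phi$ in the variable $A$ at $(A_0,v_0)$, and
put $\Pi=\Pi_{A_0}$. If $Z\in\End(V)$ preserves $U$, then at $(A_0+tZ,v_0)$ the
column space of $K$ is still $U$ for small $t$. Therefore
\[
\tr(YZ)=(p+q)\tr_U(\Pi Z)-p\tr_V(\Pi Z)=q\tr_U(\Pi Z)-p\tr_{V/U}(\Pi Z),
\]
with traces taken on the complexifications. Since this holds for all such $Z$,
the operator $Y$ preserves $U_\C$, and it acts as $q\Pi$ on $U_\C$ and as
$-p\Pi$ on $(V/U)_\C$. Consequently,
\[
\sigma_{A_0}(Y)=(1+\lambda^2)^2\,(q^2p+p^2q).
\]
This is nonzero because $A_0\in\Omega$, and Lemma~\ref{transversal} applies.

\smallskip
\noindent\textit{Case 3: $U\neq V$, and there is no common eigenvalue.}
Now $V=U\oplus U'$ with $U'\neq0$ stable under $A_0$; we allow $U=0$. Write
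$v=u+u'$ accordingly. Choose an open neighborhood $O\subseteq\Omega$ of $A_0$
in $\End(U)\oplus\End(U')$ and an open ball $Q$ about $v_0$ in $U$. Take them
so small that, for $A\in O$ and $u\in Q$, the two blocks of $A$ have no common
eigenvalue and $\R[A]u=U$. For such $A,u$ and $u'\neq0$, the space
$\R[A](u+u')=U\oplus\R[A]u'$ has dimension greater than $k$. Hence
\begin{equation}\label{eq:miss}
\Sigma\cap\bigl(O\times Q\times(U'\setminus\{0\})\bigr)=\varnothing .
\end{equation}

For $A\in O$, the operator $\operatorname{ad}A$ is invertible on the
off-diagonal blocks. So $(h,A,v)\mapsto(hAh^{-1},hv)$ is a submersion from
$H\times O\times V$ to $\Omega\times V$. By \eqref{eq:equivariant}, the pullback
of $f$ has the form $\rho(h)\tilde f(A,v)$. As the submersion is linear and
invertible in $v$, the derivatives of $\tilde f$ of order $m+1$ in $v$ have
joint support $\Sigma\cap(O\times V)$. For $0\leq j\leq m$, let $f_j$ be the
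component of $\tilde f$ in $\Sym^{m-j}(U_\C)\otimes\Sym^j(U'_\C)$. The element
$1_U\oplus t1_{U'}$ of $H$ commutes with every $A\in O$, so
\begin{equation}\label{eq:homogeneous}
f_j(A,u+tu')=t^jf_j(A,u+u'),\qquad t\in\R^\times .
\end{equation}

Let $\Gamma$ be a connected component of $U'\setminus\{0\}$. By \eqref{eq:miss},
$f_j$ agrees on $O\times Q\times\Gamma$ with a polynomial $P_j$ in $v$ of degree
at most $m$, whose coefficients are generalized functions on $O$. Taking $t>0$
in \eqref{eq:homogeneous} shows that $P_j$ is homogeneous of degree $j$ in $u'$.
Being a polynomial, $P_j$ then satisfies \eqref{eq:homogeneous} for $t<0$ too.
Since $\Gamma\cup(-\Gamma)=U'\setminus\{0\}$, the difference $f_j-P_j$ on
$O\times Q\times U'$ is supported on $u'=0$. It is thus locally a finite sum of
terms $c_\beta(A,u)\,\partial^\beta\delta(u')$ \cite[Theorem~2.3.5]{Hor1990}.
These terms are homogeneous of negative degree in $u'$, while $f_j-P_j$ is
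homogeneous of degree $j\geq0$. Hence $f_j=P_j$ on $O\times Q\times U'$ for
every $j$, and $(A_0,v_0)\notin\Sigma$.
\end{proof}

We now apply this to representations. Genericity is not needed here.

\begin{prop}\label{support}
Let $\pi$ be an irreducible representation of $G$ with
$\Hom_H(\pi\otimes\rho,|\det|^{-s_0})\neq0$. Let $B$ be a continuous bilinear
form on $\pi\times\Ssp$ such that $B(hw,h\Phi)=|\det h|^{-s_0}B(w,\Phi)$ for
$h\in H$. Then $B(w,\Phi)$ depends only on $w$ and $J_m\Phi$.
\end{prop}

\begin{proof}
The character $|\det|^{s_0}$ of $H$ extends to $G$, so after twisting $\pi$ we
may assume that $s_0=0$. The automorphism $g\mapsto{}^tg^{-1}$ preserves $H$
and carries $\rho$ to its dual. By \ref{F1}, the hypothesis therefore gives a
nonzero $H$-invariant functional on $\pi^\vee\otimes\rho^\vee$, that is, a
nonzero $H$-fixed element $\xi\in\pi^{-\infty}\otimes\rho$.

For $\varphi\in C_c^\infty(G)$ and $\theta\in C_c^\infty(V)$, put
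\[
\xi_\varphi=\int_G\varphi(g)\,(\pi(g)^{-1}\otimes1)\xi\,dg,
\qquad
\widehat\theta(x)=\int_V\theta(v)e^{ixv}\,dv .
\]
By \ref{F2}, we have $\xi_\varphi\in\pi\otimes\rho$, and
$(\varphi,\theta)\mapsto B(\xi_\varphi,\widehat\theta)\in\rho$ is separately
continuous. By the kernel theorem, it defines a $\rho$-valued generalized
function $F$ on $G\times V$. In function notation,
\[
F(g,v)=B\bigl(\pi(g)^{-1}\xi,\epsilon_v\bigr),\qquad \epsilon_v(x)=e^{ixv}.
\]
Since $h\epsilon_v=\epsilon_{hv}$, the invariance of $\xi$ and $B$ gives
\begin{equation}\label{eq:F}
F(zh_1gh_2^{-1},h_2v)=\omega_\pi(z)^{-1}\rho(h_1)F(g,v),
\qquad h_1,h_2\in H,\quad z\in\C^\times .
\end{equation}
For a matrix $Z$, let $\partial_Z$ be the holomorphic left-invariant vector
field on $G$ given by $\partial_Zg=gZ$ and $\partial_Z\bar g=0$. With $E_{jl}$
the matrix units, the Casimir operator
$C=\sum_{j,l}\partial_{E_{jl}}\partial_{E_{lj}}$ is central in the enveloping
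algebra. Since $\pi$ is irreducible, $CF=\kappa F$ for some $\kappa\in\C$.

The map $(a,A)\mapsto a(1+iA)$ is a diffeomorphism from $H\times\Omega$ onto the
open set $G^\circ=\{g\in G:\det(\re g)\neq0\}$. By \eqref{eq:F},
\[
F(a(1+iA),v)=\rho(a)f(A,v),
\]
where $f$ satisfies \eqref{eq:equivariant}. As $C$ is left-invariant, there is a
differential operator $D$ on $\Omega$ with
$-4(C-\kappa)\circ\rho(a)=\rho(a)\circ D$ on $\rho$-valued functions of $A$.
Thus $Df=0$. Differentiating $A=(\re g)^{-1}\operatorname{Im}g$ gives
\[
\partial_ZA=\frac1{2i}(1+iA)Z(1-iA).
\]
So the principal symbol of $D$ is the scalar
\[
-4\sum_{j,l}\tr(Y\partial_{E_{jl}}A)\tr(Y\partial_{E_{lj}}A)
=\tr\bigl(((1-iA)Y(1+iA))^2\bigr),
\]
which equals \eqref{eq:symbol}. By Proposition~\ref{polynomial}, we have
$\partial_v^\alpha F=0$ on $G^\circ\times V$ for $|\alpha|=m+1$. The central
translates of $G^\circ$ cover $G$, because $zg+\bar z\bar g$ is singular only
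when $-\bar z/z$ is an eigenvalue of $g\bar g^{-1}$. By \eqref{eq:F}, these
derivatives vanish on all of $G\times V$.

This means that $B(\xi_\varphi,x^\alpha\widehat\theta)=0$ for all $\varphi$ and
$\theta$ when $|\alpha|=m+1$. The components of the vectors $\xi_\varphi$ span a
nonzero $G$-stable subspace of $\pi$, which is dense. The functions
$\widehat\theta$ are dense in $\Ssp$. Hence, for every $w\in\pi$, the tempered
distribution $B(w,\cdot)$ is killed by all monomials of degree $m+1$. It is
therefore a combination of derivatives of order at most $m$ at the origin.

Finally, since $\xi\neq0$ is $H$-fixed, $\omega_\pi(t)t^m=1$ for
$t\in\R^\times$. Thus $B(w,\Phi(t\,\cdot))=t^mB(w,\Phi)$, and only derivatives
of order exactly $m$ occur.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}

Let $\pi$ be irreducible and generic. It remains to see that the integrals with
$\Phi$ supported away from the origin have no common zero.

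\begin{lemma}\label{nonvanishing}
For every $s_0\in\C$, there are finitely many $W_j\in\W$ and
$\Phi_j\in C_c^\infty(\R^n\setminus\{0\})$ such that $\sum_jI(s,W_j,\Phi_j)$ is
entire and nonzero at $s_0$.
\end{lemma}

\begin{proof}
For $1\leq k\leq n$, embed $\GL_k$ in the upper left corner of $\GL_n$, and put
$X_k=N_k(\R)\backslash\GL_k(\R)$. For $W\in\W$ and
$\Phi\in C_c^\infty(\R^k\setminus\{0\})$, set
\[
I_k(s,W,\Phi)=\int_{X_k}W(g)\,\Phi(e_kg)\,|\det g|^{s-n+k}\,dg,
\]
so that $I_n=I$. The function $I_1(s,W,\Phi)$ is entire. It is nonzero at $s_0$
if $W(1)\neq0$ and $\Phi$ is a nonnegative bump function concentrated near $1$.
So it suffices to prove the following by descending induction on $k<n$: for
$\re s>c_\pi$, each $I_k(s,W,\Phi)$ converges absolutely and is a finite sum of
integrals $I_{k+1}(s,W_j,\Phi_j)$, with $W_j$ and $\Phi_j$ independent of $s$.

For a column vector $y\in\R^k$, put $u(y)=1+i\sum_{l\leq k}y_lE_{l,k+1}$. For
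$g\in\GL_k(\R)$ we have $W(gu(y))=\psi((-1)^ni\,e_kgy)W(g)$, and $\psi$ is
nontrivial on $i\R$. By Fourier inversion, there is a Schwartz function
$\theta$ on $\R^k$ such that $W'=\int\theta(y)\,u(y)W\,dy$ satisfies
\[
W'(g)=W(g)\Phi(e_kg),\qquad g\in\GL_k(\R).
\]
The integral defining $W'$ converges in $\W$ by moderate growth.

Let $S=\SL_{k+1}(\R)$, and let $P=\SL_k(\R)\ltimes\R^k$ be the stabilizer of
$e_{k+1}$ in $S$. Then $P$ is unimodular and
$P\backslash S\cong\R^{k+1}\setminus\{0\}$. By \ref{F3}, write
$W'=\sum_j\int_S\varphi_j(h)\,hW_j\,dh$ with $\varphi_j\in C_c^\infty(S)$, and
define $\Phi_j\in C_c^\infty(\R^{k+1}\setminus\{0\})$ by
$\Phi_j(e_{k+1}h)=\int_P\varphi_j(ph)\,dp$. Then
\begin{align*}
I_k(s,W,\Phi)
&=\sum_j\int_S\varphi_j(h)\int_{X_k}W_j(gh)\,|\det g|^{s-n+k}\,dg\,dh\\
&=\sum_j\int_{P\backslash S}\Phi_j(e_{k+1}h)
  \int_{X_k}W_j(gh)\,|\det g|^{s-n+k}\,dg\,dh\\
&=\sum_jI_{k+1}(s,W_j,\Phi_j).
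\end{align*}
For the second equality, the inner integral is left $P$-invariant in $h$,
because $\psi$ is trivial on $\R$. For the third, the invariant measure on
$X_{k+1}$, suitably normalized, is $|\det g|^{-1}dg\,dh$ in the coordinates
$gh$. The same computation with absolute values bounds everything by absolutely
convergent integrals of rank $k+1$. This proves convergence and justifies the
changes of order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We saw in Section~\ref{s2} that $(i)$ implies $(ii)$. Suppose that $(ii)$ holds.
By Lemma~\ref{leading} and Proposition~\ref{support}, $B_{s_0}(W,\Phi)$ depends
only on $W$ and $J_m\Phi$.

If $d=0$, then all the integrals are holomorphic at $s_0$, and
$I(s_0,W,\Phi)=B_{s_0}(W,\Phi)=0$ whenever $\Phi$ vanishes near the origin. This
contradicts Lemma~\ref{nonvanishing}. Hence $d\geq1$, and $B_{s_0}\neq0$ by the
definition of $d$. Since $J_m(\Ssp^{m+1})=0$ and $J_m(\Ssp^m)=J_m(\Ssp)$, the
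form $B_{s_0}$ is zero on $\W\times\Ssp^{m+1}$ and nonzero on
$\W\times\Ssp^m$. This is $(i)$.
\end{proof}

\end{document}
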